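\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\M{\mathbf M}
\def\cN{\mathcal N}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\hgt{\mathrm{ht}}

\title{Monodromy-free potentials with sextic growth and rational curves on Okamoto surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the even rational monodromy-free potentials with sextic growth up to Darboux transformations. The classes are in bijection with the rational curves of anticanonical degree one on the Okamoto surface of the fourth Painlev\'e equation. The same proof treats cubic, quartic, trigonometric and elliptic potentials, which lead to the other Painlev\'e equations. For non-resonant sextic potentials we show that the number of pairs of poles is the arithmetic genus of the curve, and we deduce a hidden symmetry of the locus equations. We also find an explicit family of solutions of these equations which meets infinitely many Darboux classes.
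\end{abstract}

\section{Introduction}

A meromorphic potential $V(x)$ is called {\it monodromy-free} if, whatever the value of $\lambda$, the equation
\begin{equation}\label{sch}
L\psi=\lambda\psi,\qquad L=-D^2+V(x),\quad D=d/dx,
\end{equation}
has only meromorphic solutions. The rational potentials of this kind which decay at infinity form a single class under Darboux transformations (Duistermaat and Gr\"unbaum \cite{DG}). So do those which grow as $x^2$ (Oblomkov \cite{Ob}).

Gibbons and Veselov \cite{GV} discovered that this fails for sextic growth. There the Darboux transforms of the quasi-exactly solvable potentials make up only a part of the locus. They asked what the structure of the whole locus is, and in what sense it could be integrable. They also compared the question with Novikov's problem of describing the elliptic finite-gap potentials. Grigorev and Mukhin \cite{GM}, who recently extended the theorem of \cite{DG} to Fuchsian operators with a polynomial weight, record that no classification is known for growth $x^k$ with $k\ne0,2$.

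We give a classification for the potentials
\begin{equation}\label{pot}
V=x^6+2tx^4+(t^2-\nu)x^2+\frac{l(l+1)}{x^2}-2D^2\log\tau(x^2),
\end{equation}
taken modulo additive constants. Here $\tau$ is a polynomial of degree $N$ with $\tau(0)\ne0$, and the monodromy is required to be trivial at all $x\ne0$. For integer $l$ it is then trivial at the origin as well. The case of \cite{GV} is $t=0$. Put
\[
a_1=l+\tfrac12,\qquad a_2=\tfrac14(\nu-2l-1),\qquad a_0=-1-a_1-a_2 .
\]
Let $\M_N(t;a_1,a_2)$ be the set of these potentials. Let $\M[a]$ be the union of these sets over all $N$ and all shifts of $(a_1,a_2)$ by $\Z^2$, with $t$ fixed.

On the plane $f_0+f_1+f_2=-t$ consider the functions
\[
g_j=f_{j+1}(f_jf_{j+1}-a_j),\qquad j\in\Z/3 .
\]
Blow up the projective plane three times at the infinite point of each line $f_j=0$, so that the last exceptional curve $E_j$ is given by $1/f_{j+1}=0$ in the coordinates $(1/f_{j+1},g_j)$. The result is the surface $S=S(a_1,a_2)$ attached by Okamoto \cite{Ok,Sa} to the fourth Painlev\'e equation. The form $df_1\wedge df_2$ has no zeros on $S$, so its polar divisor $B$ is anticanonical.

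\begin{theorem}\label{A}
For all $t,a_1,a_2$ there is a natural bijection $V\mapsto C_V$ between the Darboux classes in $\M[a]$ and the irreducible rational curves $C\subset S$ with $C\cdot B=1$. The spectral parameter $\lambda$ is a coordinate on the normalisation of $C_V$.
\end{theorem}

Apart from $E_0,E_1,E_2$, these curves have an elementary description. They are the triples of rational functions $f_j(\lambda)$ with sum $-t$, up to affine changes of $\lambda$, such that
\begin{itemize}
\item at each finite pole of the triple, for some $j$, the function $f_{j+1}$ has a pole and $g_j$ is regular;
\item at $\lambda=\infty$, for some $j$, the function $f_{j+1}$ has a pole and $g_j$ has a simple pole.
\end{itemize}
Both directions of the correspondence are constructive, and the poles of $V$ may have any multiplicities. All the potentials of \cite{GV} with integer $l$ and odd $\nu$ are described by the single surface $S(\frac12,0)$.

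We call an eigenfunction {\it quasi-rational} if $D\log\psi$ is an odd rational function.

\begin{theorem}\label{B}
Let $a_1\notin\Z$. If $V\in\M_N(t;a_1,a_2)$ has no quasi-rational eigenfunction, then $C_V$ belongs to the linear system $|E_0+NB|$ and has arithmetic genus $N$. If none of $a_1,a_2,a_1+a_2$ is an integer, then $V\mapsto C_V$ is a bijection from $\M_N(t;a_1,a_2)$ to the set of irreducible rational curves in this system.
\end{theorem}

Theorem \ref{A} is a case of Theorem \ref{main} below, which covers all the equations of Heun class. Theorem \ref{B} is proved in section 6, where it gives a symmetry of the locus exchanging $a_1$ and $a_2$. In section 7 we relate the double points of $C_V$ to the frequencies of the Calogero--Moser system and construct the explicit family.

The closest earlier result is due to Treibich and Verdier \cite{TV}, see also \cite{Tr}. They describe the elliptic finite-gap potentials by rational curves on an anticanonical rational surface. Their curves come from the spectral curve of a commuting pair of operators, which is not available for a growing potential. We use instead the fact that Okamoto surfaces parametrise linear differential equations \cite{IIS,PS}. The Heun equations themselves, which are our case $N=0$, are known to arise at the poles of Painlev\'e transcendents; see \cite{MR} for the fourth equation.

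\section{The locus conditions}

Fix polynomials $\sigma\ne0$ and $P$ of degree at most 4, regarded as binary quartics, and put $U=P/\sigma^2$. The zeros $z_k\in\PP^1$ of $\sigma$ will be called {\it marked}. Their multiplicities $m_k$ add up to 4. We assume that no multiple zero of $\sigma$ is a multiple zero of $P$. The substitution $dx=dz/\sqrt\sigma$, $y=\sigma^{1/4}\psi$ turns (\ref{sch}) into
\begin{equation}\label{pencil}
y''=\Big(Q_V-\frac\lambda\sigma\Big)y,\qquad V=\sigma Q_V-\frac{\sigma''}4+\frac{3\sigma'^2}{16\sigma},
\end{equation}
where the prime stands for $\partial=d/dz$. The choice $Q_V=U$ gives the potentials of Heun class:
\begin{center}
\begin{tabular}{ll}
$\sigma=1$ & cubic and quartic polynomials,\\
$\sigma=z$ & even quartics and sextics with a term $l(l+1)/x^2$,\\
$\deg\sigma=2$ & Mathieu, Whittaker--Hill and related potentials,\\
four simple zeros & $\sum l_i(l_i+1)\wp(x+\omega_i)$ with complex $l_i$.
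\end{tabular}
\end{center}
All our constructions are covariant under M\"obius changes of $z$, with $Q\,dz^2$ a quadratic differential. In sections 2--4 we take $\infty$ to be unmarked.

Let $F\supset\C$ be a field of constants and $Q\in F(z)$. Near a marked point write $s=z-z_k$ and $m=m_k$. The equation $y''=Qy$ has {\it type} $U$ there if $Q-U=O(s^{-m})$. It then has formal solutions
\begin{equation}\label{formal}
y_\pm=e^{\pm\phi}s^{(m\pm\theta)/2}(1+O(s)),
\end{equation}
where $\phi$ is a polynomial in $1/s$, equal to zero if $m=1$. There are two exceptions.
\begin{itemize}
\item If $m>1$ and $P(z_k)=0$, the point is {\it ramified}. Then $\phi$ is an odd polynomial in $s^{-1/2}$ and $y_\pm=e^{\pm\phi}s^{(2m-1)/4}(1+O(s^{1/2}))$.
\item If $m=1$ and $\theta\in\Z$, the point is {\it resonant}. Then we use $|\theta|$ in (\ref{formal}), and $y_-$ may contain a term $y_+\log s$.
\end{itemize}
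The type and the pair $\pm(\phi,\theta)$ determine each other. We fix the sign at each marked point. To {\it shift} the type by $n_k\in\Z$ means to replace $\theta$ by $\theta+n_k$. At a ramified point a shift changes nothing.

\medskip
{\bf Definition.} The set $\M(U)$ consists of the potentials $V$, modulo constants, for which $Q_V$ is rational and
\begin{itemize}
\item at unmarked points all solutions of (\ref{pencil}) are meromorphic for all $\lambda$;
\item at each $z_k$ the type is that of $U$ shifted by some $n_k$, with $\sum n_k$ odd.
\end{itemize}
The parities of the $n_k$ are part of the data. We record them by the function $\rho=\prod(z-z_k)^{n_k}$, taken modulo squares. For $\sigma=1$ and for the sextic they are determined by $V$.
\medskip

At an unmarked pole $x_i$ the first requirement is equivalent to the locus conditions \cite{DG}: for some positive integer $k$,
\begin{equation}\label{locus}
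V=\frac{k(k+1)}{(x-x_i)^2}+\sum_{j\ge0}v_j(x-x_i)^j,\qquad v_1=v_3=\dots=v_{2k-1}=0 .
\end{equation}
We also need the following standard fact (cf.\ \cite{GM}).

\begin{lemma}\label{frob}
Let $Q_*$ have at most a double pole at a point, with integer exponent difference $d\ge0$. Suppose that $w$ has a simple pole there, or that $w$ is regular and non-zero there and $d$ is even. Then over $\C(\lambda)$ the solutions of $y''=(Q_*+\lambda w)y$ contain a logarithm.
\end{lemma}

This is clear for $d=0$. For $d>0$ let $Q_i$ be the Laurent coefficients of $Q_*+\lambda w$. The Frobenius recursion for the smaller exponent is $n(n-d)c_n=\sum_{i\ge1}Q_{i-2}c_{n-i}$. By induction its right side has degree exactly $n$ in $\lambda$ in the first case. In the second case it has degree at most $n/2$, with equality for even $n$. So it does not vanish at $n=d$, which proves the lemma.

For $Q,\rho\in F(z)$ let $\cN(Q,\rho)$ be the differential module formed by the expressions
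\[
\xi=\sqrt\rho\,(ay+cy'),\qquad a,c\in F(z),\quad y''=Qy .
\]
Substituting local solutions for $y$ gives the {\it values} of $\xi$. The determinant of the values of two elements, on a basis of solutions with Wronskian one, is denoted by $\xi\wedge\eta\in F(z)$. We call the module {\it admissible} if
\begin{enumerate}
\item it is irreducible over $F(z)$;
\item the values are meromorphic at finite unmarked points, and are $\sqrt z$ times meromorphic at infinity;
\item at each marked point it is isomorphic over $F((s))$ to some $\cN(\tilde Q,1)$ with $\tilde Q$ of type $U$, and it has a logarithm if the point is resonant.
\end{enumerate}
The local isomorphism class depends only on $\phi$, on the exponents modulo $\Z$ (modulo $\frac12\Z$ at a ramified point), and on the presence of a logarithm. Hence condition 3 holds if $Q$ has the type shifted by $n_k$, the order of $\rho$ has the parity of $n_k$, and the required logarithm is present.

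\section{The Okamoto surface}

Following R.~Fuchs, we add one apparent singularity $q$ to the Heun equation (see \cite{DIL} for a uniform account). We take $Q=U+R/\sigma$, where
\begin{gather}
R=\frac{3\sigma(q)}{4(z-q)^2}+\frac{\frac34\sigma'(q)-b}{z-q}+\tfrac38\sigma''(q)+h,\label{R}\\
\sigma(q)\,h=b\,(b-\sigma'(q))-P(q).\label{conic}
\end{gather}
For unmarked $q$, equation (\ref{conic}) says that there is no logarithm at $q$. For $q=z_k$ it fixes the possible values of $b$, and substitution shows that the type at $z_k$ is then shifted by $\pm1$.

The pairs $(q,R)$ in (\ref{R}) form a bundle of affine planes over $\PP^1$, the fibre at $q=\infty$ being defined by a change of coordinate. Equation (\ref{conic}) cuts out a surface $S^\circ$ in this bundle. Adding a line at infinity to each fibre, we obtain a conic bundle $\bar S\supset S^\circ$ with a Cartier divisor $B$ at infinity. By adjunction $B$ is the polar divisor of $dq\wedge db/\sigma(q)$.

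The singular points of $\bar S$ are isolated. Let $S$ be its minimal resolution, and write $B$ also for the pull-back. This is Okamoto's surface for the corresponding Painlev\'e equation. We shall use that identification only for the sextic, where it is checked in section 5.

To an $F$-point of $S^\circ$ we attach the module $\cN(Q,z-q)$, with $z-q$ replaced by $1$ if $q=\infty$. The next statement is the moduli interpretation of \cite{IIS,PS}, in the form we need.

\begin{prop}\label{red}
Every admissible module is isomorphic to the module of exactly one $F$-point of $S^\circ$.
\end{prop}

Call $\xi$ {\it regular} if its values are holomorphic at finite unmarked points, are $O(z^{3/2})$ at infinity, and at each marked point are $O(y_\pm)$ on the two formal solutions. Here $y_\pm$ refers to the type $U$, and logarithmic factors are ignored. For any point of $S^\circ$ with the given module, the element $\sqrt{z-q}\,y$ is regular. This includes $q=z_k$, where the factor $s^{1/2}$ compensates for the shift. At a resonant point we use that $y_+$ is the only solution, up to a factor, without a logarithm.

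If $\xi\ne0$ is regular, then $\xi\wedge\xi'$ is a polynomial of degree at most one. It is non-zero by irreducibility. If $\eta$ is also regular, then $\xi\wedge\eta$ is a polynomial of degree at most 3. It is divisible by $\sigma$, because $y_+y_-$ has order greater than $m-1$. So it vanishes, and $\eta=f\xi$. Then $\eta\wedge\eta'=f^2\,\xi\wedge\xi'$ forces $f\in F$. This proves uniqueness, both of the point and, up to a factor, of the regular element.

For existence we define a vector bundle on $\PP^1_F$ by local lattices. At an unmarked point we take the elements which are regular there. At a marked point we take the span of $y$ and $\sigma y'$ in the local model. This lattice is stable under $\sigma\partial$, which acts on it modulo $\sigma$ as a linear operator with determinant $-P$. The determinant bundle has degree $3-4=-1$, so by Riemann--Roch there is a non-zero section $\xi$. It is regular, and in a suitable coordinate we may assume $\xi\wedge\xi'=z-q$.

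Since $z-q$ has no double zero, $\xi$ extends to a basis $\xi,\eta$ of the bundle over the affine line, with $\xi\wedge\eta=\sigma$. Then
\[
\sigma\xi'=b\,\xi+(z-q)\eta,\qquad \sigma\eta'=\gamma\,\xi+(\sigma'-b)\eta
\]
with polynomials $b,\gamma$. Adding a multiple of $\xi$ to $\eta$, we make $b$ constant. The determinant condition reads
\begin{equation}\label{det}
(z-q)\gamma+b(b-\sigma')=P+\sigma G
\end{equation}
for a polynomial $G$. Eliminating $\eta$, we find that $y=\xi/\sqrt{z-q}$ satisfies $y''=Qy$ with
\[
Q=U+\frac3{4(z-q)^2}+\frac1\sigma\Big(G-\frac b{z-q}\Big).
\]
As $y=O(z)$, infinity is a non-singular point. So $\sigma(Q-U)$ is bounded there, and therefore equals (\ref{R}) with $h=G(q)$. Finally, (\ref{det}) at $z=q$ is (\ref{conic}). This completes the proof.

The key observation is that contact with $B$ can be read from the module. Let $v$ be a discrete valuation of $F$, trivial on $\C$. Extend it to $F(z)$ by taking the minimum over the coefficients of a polynomial, so that $v(f')\ge v(f)$. Define the {\it height}
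\[
\hgt_v=\max(0,-v(Q)).
\]

\begin{prop}\label{height}
The height depends only on the isomorphism class of $\cN(Q,\rho)$, and is even if the module is reducible. For an $F$-point of $S^\circ$ it equals the intersection multiplicity with $B$ at $v$, that is, the valuation of a local equation of $B$.
\end{prop}

The first claim is the usual spectral norm argument \cite{Ke}. Put
\begin{equation}\label{deg}
\deg\big(\sqrt\rho\,(ay+cy')\big)=\max\big(-2v(a),\,-2v(c)+\hgt_v\big).
\end{equation}
The derivation sends $(a,c)$ to $(Qc,a)$ plus terms which do not increase the degree. So it does not raise the degree if $\hgt_v=0$, and it raises it by exactly $\hgt_v$ otherwise. The degrees defined by two presentations of one module differ by a bounded amount. Hence the two heights agree. If the module is reducible, then $Q=u'+u^2$ with $u\in F(z)$, and $\hgt_v=2\max(0,-v(u))$.

For the last claim choose the coordinate so that $v(q)\ge0$. The reductions of $1,(z-q)^{-1},(z-q)^{-2}$ are linearly independent, so (\ref{R}) gives $\hgt_v=\max(0,-v(b),-v(h))$. This is the multiplicity of contact with the line at infinity of the $(b,h)$-plane, as claimed.

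\section{The Darboux transformation and rational curves}

Let $\psi_0$ be an eigenfunction of $L$ whose logarithmic derivative in $z$ is rational. The Darboux transformation is
\[
\psi\mapsto(D-D\log\psi_0)\psi,\qquad V\mapsto V-2D^2\log\psi_0,\qquad \rho\mapsto\sigma\rho .
\]
Since $D=\sqrt\sigma\,\partial$, it preserves the isomorphism class of the module
\[
\cN_V=\cN(Q_V-\lambda/\sigma,\rho),\qquad F=\C(\lambda).
\]

Let $V\in\M(U)$. The height of $\cN_V$ is $1$ at $\lambda=\infty$ and $0$ at every finite $\lambda$. In particular $\cN_V$ is irreducible, and by Lemma \ref{frob} it is admissible. Proposition \ref{red} gives a $\C(\lambda)$-point of $S^\circ$. By Proposition \ref{height} it defines a map $\PP^1\to S$ under which $B$ pulls back to the single point $\infty$. So the map is birational onto a curve $C_V$ with $C_V\cdot B=1$.

\begin{theorem}\label{main}
For all $\sigma$ and $P$ as in section 2, the map $V\mapsto C_V$ is a bijection between the Darboux classes in $\M(U)$ and the irreducible rational curves $C\subset S$, $C\not\subset B$, with $C\cdot B=1$.
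\end{theorem}

Take such a curve, and parametrise it so that it meets $B$ at $\lambda=\infty$. Let $\cN$ be the module of this $\C(\lambda)$-point. Put $K=\C(z)$ and regard $\cN$ as a vector space over $K(\lambda)$. We shall recover the potential from a lattice in $\cN$, much as in the Drinfeld--Mumford form of Krichever's construction \cite{Mu}.

\medskip
{\it Step 1. There is a $K[\lambda]$-lattice in $\cN$ stable under $\partial$.} It is enough to choose stable local lattices at the primes of $K[\lambda]$, almost all of them spanned by $\sqrt\rho\,y$ and $\sqrt\rho\,y'$. At a prime $\lambda=\lambda_0\in\C$ this span is stable because the height is zero. The remaining primes are also points of the $z$-line over $F$. Among them the span can fail to be stable only at $z=q(\lambda)$. There we take the elements with holomorphic values.

\medskip
{\it Step 2. Each stable lattice $\cL$ gives an equation linear in $\lambda$.} Consider the degree (\ref{deg}) at $\lambda=\infty$, where the height is one. Multiplication by $\lambda$ raises it by 2, and $\partial$ raises it by exactly 1. Each graded piece has dimension one over $K$. The degree is bounded below on $\cL\setminus0$, because the coordinates of the elements of $\cL$ have a common denominator.

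Let $\xi\in\cL$ have the least degree; it is unique up to a factor in $K$. Then $\xi,\xi',\xi'',\dots$ is a basis of $\cL$ over $K$. Expanding $\lambda\xi$ in this basis gives
\[
\xi''=c_1\xi'+(c_0+\lambda w)\xi,\qquad c_0,c_1,w\in K,\quad w\ne0 .
\]
The function $\xi\wedge\xi'$ is non-zero, since the two degrees have different parities. Its logarithmic derivative is $c_1$, so up to a factor in $F$ it is an element $\rho$ of $K$. Thus $y=\xi/\sqrt\rho$ satisfies
\begin{equation}\label{new}
y''=(Q_*+\lambda w)y,\qquad Q_*\in K .
\end{equation}

\medskip
{\it Step 3. This equation belongs to $\M(U)$.} Its local solutions are values of $\xi$ divided by $\sqrt\rho$. So an unmarked point is at worst regular singular, with exponents in $\frac12\Z$ which differ by an integer, and there are no logarithms. As the exponents do not depend on $\lambda$, the function $w$ has at most a simple pole there. By Lemma \ref{frob} it has none.

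At a marked point the solutions have the same exponential factors $e^{\pm\phi}$ as before, and the exponents of $\sqrt\rho\,y$ are unchanged modulo $\Z$ (modulo $\frac12\Z$ if the point is ramified). Hence (\ref{new}) has the type of $U$ shifted by an integer with the parity of the order of $\rho$. This type does not involve $\lambda$, so $w=O(1/\sigma)$.

It follows that $\sigma w$ is regular on $\PP^1$, and so is a non-zero constant. Rescaling $\lambda$ gives $w=-1/\sigma$. By Lemma \ref{frob} again, the exponent difference at each unmarked point is odd. So the solutions there are meromorphic, and this holds for every value of $\lambda$, because the obstruction is a polynomial in $\lambda$ which vanishes identically. Therefore $\rho$ has even order at finite unmarked points and odd order at infinity. We have obtained $V\in\M(U)$ with $\cN_V\cong\cN$, and $C_V=C$ by Proposition \ref{red}.

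\medskip
{\it Step 4. Any two stable lattices give Darboux equivalent potentials.} Let $\cL,\tilde\cL$ be stable. The space $(\cL+\tilde\cL)/\cL$ is finite-dimensional over $K$, and on it $\lambda$ commutes with $\partial$. Differentiating the minimal polynomial of $\lambda$ shows that its coefficients are constant. Multiplication of $\tilde\cL$ by this polynomial does not change the equation (\ref{new}), so we may assume $\tilde\cL\subset\cL$.

Using a composition series, we may further assume that $\cL/\tilde\cL$ is simple. Then $(\lambda-\lambda_0)\cL\subset\tilde\cL$ for some $\lambda_0\in\C$. If equality holds, the two equations coincide. Otherwise $\tilde\cL$ has codimension one in $\cL=K[\partial]\xi$, so it is generated by $(\partial-u)\xi$ with $u\in K$. The inclusion says that $\partial-u$ is a right factor of the equation for $\xi$ at $\lambda=\lambda_0$. Passing from $\xi$ to $(\partial-u)\xi$ is therefore a Darboux transformation. Note that it preserves $w$.

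\medskip
Now suppose that $C_V=C_{\tilde V}$. The two parametrisations differ by an affine change of $\lambda$, after which the modules are isomorphic. Each potential comes from its own stable lattice $K[\partial]\sqrt\rho\,y$. By Step 4 the change of $\lambda$ is a translation and the potentials are Darboux equivalent. This completes the proof. Steps 2 and 3 also show that $\M(U)$ is closed under Darboux transformations.

\section{The even sextic potential}

For (\ref{pot}) we put $z=x^2$ and $y=z^{1/4}\psi$, so that $Q=(V-\lambda)/4z-3/16z^2$. The factor 4 only rescales $\lambda$. With $\nu=2a_1+4a_2$ we choose
\[
\sigma=z,\qquad P=\tfrac14z^2\big((z+t)^2-\nu-2\big)+\tfrac14(a_1^2-1).
\]
The marked points are $0$ and $\infty$, with $\theta=a_1$ and $\theta=(\nu+2)/2$ respectively. A shift by $(n_0,n_\infty)$ gives the parameters $a_1+n_0$ and $a_2+\frac12(1+n_\infty-n_0)$. Thus $\M(U)=\M[a]$.

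Equation (\ref{conic}) is solved by
\begin{gather*}
q=f_1,\qquad b=\tfrac12(1+a_1)-f_1f_2-\tfrac12f_1(f_1+t),\\
h=-f_0f_1f_2-a_1f_2+(a_2+\tfrac12)f_1-\tfrac12a_1t .
\end{gather*}
Near $q=0$ the coordinates on $S^\circ$ are $q,b,h$. Near $q=\infty$ they are $1/q$, $b/q^2$ and $h+b/q$. The formulas cover all of $S^\circ$ except for three lines:
\begin{center}
\begin{tabular}{lll}
$j$ & line & parameters of its equations\\ \hline
0 & $q=\infty$, \ $b/q^2=\frac12$ & $(a_1,a_2)$\\
1 & $q=0$, \ $b=\frac12(1-a_1)$ & $(a_1+1,a_2)$\\
2 & $q=\infty$, \ $b/q^2=-\frac12$ & $(a_1,a_2+1)$
\end{tabular}
\end{center}
The last column is read off from (\ref{R}): each line is the curve of the potential with $N=0$ and the parameters shown. The formulas also show that along the $j$-th line $1/f_{j+1}$ is a local equation and $g_j$ is a coordinate. So this line is the curve $E_j$ of the introduction.

On the blown-up plane the polar divisor of $df_1\wedge df_2$ is
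\[
3B_\infty+2\sum_jB_j'+\sum_jB_j'' ,
\]
where $B_\infty$ is the line at infinity and $B_j',B_j'',E_j$ are the successive exceptional curves. The birational map from $\bar S$ to this surface contracts no curve, the boundary of $\bar S$ going to $B_1'$. Its inverse is therefore a morphism, and it contracts only $(-2)$-curves. So the blown-up plane is the minimal resolution $S$, and the divisor above is $B$. Theorem \ref{A} now follows from Theorem \ref{main}.

The elementary description of the curves follows too. Indeed $S\setminus B$ is the union of the plane and the charts $(1/f_{j+1},g_j)$, while $B_j''\setminus B_j'$ is given by $1/g_j=0$ in the chart $(1/g_j,\,g_j/f_{j+1})$.

Schlesinger transformations are known to act by isomorphisms of Okamoto surfaces \cite{Sa,IIS}. Heights give a short proof of the version we need.

\begin{prop}\label{shift}
Let $a_1\notin\Z$ and $(a_1',a_2')\in(a_1,a_2)+\Z^2$. There is an isomorphism from $S=S(a_1,a_2)$ to $S'=S(a_1',a_2')$ which preserves $B$ and the curve of every $V\in\M[a]$.
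\end{prop}

Take $F=\C(S)$. The module of the generic point has height one along $B_0''$, so it is irreducible. After multiplying $\rho$ by $z^{a_1'-a_1}$ it is admissible for $S'$, and gives an $F$-point of $S'$. Let $F_0\subset F$ be the field of definition of this point. Going back gives an $F_0$-point of $S$, which by uniqueness is the generic point. So $F_0=F$, and we have a birational map $\Phi$ from $S$ to $S'$.

Resolve $\Phi$ by morphisms $\pi:Z\to S$ and $\pi':Z\to S'$ with $Z$ smooth. By Proposition \ref{height} the two pull-backs of $B$ are equal. Since $B$ is anticanonical, the ramification divisors of $\pi$ and $\pi'$ are linearly equivalent. An effective exceptional divisor does not move, so they coincide. Hence $\pi$ and $\pi'$ contract the same curves, and $\Phi$ is an isomorphism.

Finally let $v$ be the valuation along $C_V$, where the height is zero. Scale the isomorphism of the generic modules so that its matrix has valuation zero. Its reduction is a non-zero homomorphism between the modules of $C_V$ and $\Phi(C_V)$, with the same change of $\rho$. As $\cN_V$ is irreducible, this is an isomorphism. So $\Phi(C_V)$ is the curve of $V$ on $S'$.

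In particular, for $a_1\notin\Z$ every potential with $N=0$ gives a $(-1)$-curve. Hence so does every potential with integer $l$ in the Darboux set of \cite{GV}.

\section{Geometry of the sextic locus}

We now prove Theorem \ref{B}. The case $N=0$ is settled by the table above, so let $N>0$. By Proposition \ref{shift} we may work on $S(a_1-1,a_2)$, where we have to show that $C_V\sim E_1+NB$.

Let $\psi_0^+\sim x^{l+1}$ and $\psi_0^-\sim x^{-l}$ be the Frobenius solutions at zero, and let $\psi_\infty^\pm$ be the formal solutions at infinity. Put $\delta=x^{-1}(D+l/x)$. Any differential operator in $z$ can be written uniquely as
\[
T=\sum_j\big(\alpha_j(z)+\beta_j(z)\delta\big)L^j .
\]
Let $\cE$ be the sheaf on the $z$-sphere of the operators such that
\begin{itemize}
\item at $z\ne0,\infty$ the function $T\psi$ is holomorphic for every eigenfunction $\psi$;
\item at $z=0$ the $\alpha_j$ and $\beta_j$ are regular;
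\item at $z=\infty$ we have $\alpha_j=O(1)$ and $\beta_j=O(1/z)$.
\end{itemize}
For a global section $T$ define four polynomials in $\lambda$ by
\[
T\psi_0^+=\pi_0^+x^{l-1}+\dots,\quad T\psi_0^-=\pi_0^-x^{-l}+\dots,\quad T\psi_\infty^\pm=(\pi_\infty^\pm+O(1/z))\psi_\infty^\pm .
\]
The ratio of Wronskians below is regular for $z\ne0,\infty$, so it is determined by these expansions:
\begin{equation}\label{wr}
\frac{W(T\psi_1,T\psi_2)}{W(\psi_1,\psi_2)}=\pi_\infty^+\pi_\infty^-+\frac{2l-1}{2l+1}\,\frac{\pi_0^+\pi_0^-}{z}.
\end{equation}
The element $z^{3/4}T\psi$ of $\cN_V$ is regular in the sense of section 3. (When infinity is marked, the bound there reads $O(\sqrt z\,y_\pm)$.) Therefore, if $T\ne0$, the coordinate $q(\lambda)$ on $C_V$ is the zero of (\ref{wr}).

\begin{lemma}
There is a global section $T=L^N+\dots$ of order $2N$. For every $\lambda\in\C$ its Wronskian ratio (\ref{wr}) is not identically zero.
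\end{lemma}

Consider a pole (\ref{locus}) and put $s=x-x_i$. The eigenfunctions involve only the powers $s^n$ with $n$ in the sequence
\[
n_0,n_1,\ldots\;=\;-k,\,-k+2,\,\dots,\,k-2,\,k,\,k+1,\,k+2,\dots
\]
The coefficients of $\lambda^j$ in the two Frobenius solutions start with $s^{-k+2j}$ and $s^{k+1+2j}$. So $T$ makes all eigenfunctions holomorphic if and only if it makes all the $s^{n_j}$ holomorphic.

This can be tested on each homogeneous part $s^rf(sD)$ of $T$, and it means that $f(n_j)=0$ whenever $n_j<-r$. Hence the leading coefficient of an operator of order $j$ must vanish to order $j-n_j=\max(k-j,0)$, and this order is attained. If $T$ is monic, its lowest homogeneous part is $s^{-j}\prod_{i<j}(sD-n_i)$, so
\begin{equation}\label{res}
T=D^j+\Big(\frac{k(k+1)}{2s}+O(1)\Big)D^{j-1}+\dots
\end{equation}

Let $\cE_j\subset\cE$ consist of the operators of order at most $j$. Then $\cE_j/\cE_{j-1}$ is a line bundle. Its degree is $-\sum_i\max(k_i-j,0)$ for even $j$, the sum being over the zeros $z_i=x_i^2$ of $\tau$, and it is one less for odd $j$. Since $N=\sum k_i(k_i+1)/2$, we get
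\begin{equation}\label{chi}
\chi(\cE_{2n})=n+1-N\qquad\text{for large } n .
\end{equation}
The degrees also show that a non-zero global section has even order and constant leading coefficient. So $H^0(\cE)=T\,\C[L]$, where $T$ is a section of least order. For large $j$ the maps $H^1(\cE_{j-1})\to H^1(\cE_j)$ are onto, so these spaces stabilise to the finite-dimensional space $H^1(\cE)$.

We claim that $H^1(\cE)=0$. Fix $\lambda_0\in\C$. If an operator in $\cE$ is right divisible by $L-\lambda_0$, the quotient lies in $\cE$ by continuity. So the sections of $\cE/\cE(L-\lambda_0)$ are operators $\alpha+\beta\delta$ which satisfy the three conditions at $\lambda=\lambda_0$. A non-zero one has non-zero Wronskian ratio, since otherwise it would annihilate an eigenfunction, and that eigenfunction would be quasi-rational.

For two global sections, $\alpha_1\beta_2-\alpha_2\beta_1$ is regular everywhere and vanishes at infinity. So they differ by a rational factor. By (\ref{wr}) the square of this factor is a ratio of linear functions, so the factor is constant. The cohomology sequence for multiplication by $L-\lambda_0$ now gives
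\[
1+\dim\ker\big(L-\lambda_0\,|\,H^1(\cE)\big)=h^0\big(\cE/\cE(L-\lambda_0)\big)\le1 .
\]
Thus $L$ has no eigenvalue on $H^1(\cE)$, which proves the claim. By (\ref{chi}) the order of $T$ is $2N$. By minimality $T$ is not divisible by any $L-\lambda_0$, and the lemma follows.

Formula (\ref{res}) and the condition at infinity give
\[
\beta_{N-1}=-\sum_i\frac{k_i(k_i+1)z_i}{z-z_i},\qquad \beta_{N-1}(0)=2N .
\]
We have $\psi_0^-=x^{-l}(1+cx^2+\dots)$ with $c=\lambda/(4l-2)+\mathrm{const}$. So the leading terms in $\lambda$ are
\[
\pi_\infty^\pm\sim\lambda^N,\qquad \pi_0^+\sim2N(2l+1)\lambda^{N-1},\qquad \pi_0^-\sim\Big(1+\frac{2N}{2l-1}\Big)\lambda^N .
\]
None of these coefficients vanishes, because $a_1\notin\Z$. By the lemma $\pi_0^+\pi_0^-$ and $\pi_\infty^+\pi_\infty^-$ are coprime. Thus $q(\lambda)$ has degree $2N$ and a simple zero at infinity.

The fibres of $S^\circ$ over $q=0$ and $q=\infty$ each consist of two disjoint reduced lines, distinguished by the sign of the shift. At a zero of $\pi_0^+$ the exponent of $T\psi_0^+$ rises and the shift is $+1$, so the point lies on $E_1$. The zeros of the other three polynomials account for the other three lines in the same way.

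The only component of $B$ over $q=0$ is $B_1''$, and the section $B_1'$ has multiplicity two. So at $\lambda=\infty$ the curve meets $B_1''$ and, $q$ having a simple zero, none of the four lines. Altogether
\[
C_V\cdot E_1=N-1,\qquad C_V\cdot E_0=C_V\cdot E_2=N,\qquad C_V\cdot B_1''=1,
\]
and $C_V$ misses the other components of $B$. The class $E_1+NB$ has the same intersection numbers. These ten curves generate the Picard group, since their complement is $\C^2$. Hence $C_V\sim E_1+NB$. Then $C_V^2=2N-1$, and the arithmetic genus is $N$ by adjunction.

Now let $a_1,a_2,a_1+a_2\notin\Z$. A quasi-rational eigenfunction has exponent $\frac12\pm a_1$ at $x=0$ and $\frac12(\pm\nu-3)$ at infinity, and these must agree modulo 2. This is impossible, so every Darboux class in $\M[a]$ is a single potential. An irreducible rational curve in $|E_0+NB|$ on $S(a_1,a_2)$ is thus $C_V$ for a unique $V\in\M[a]$, say with $\deg\tau=N'$. Its class is $E+N'B$, where $E$ is the $(-1)$-curve of the potential with the same parameters as $V$ and with $\tau=1$. The genus gives $N'=N$. So $E\sim E_0$, hence $E=E_0$, and $V$ has the required parameters. This completes the proof of Theorem \ref{B}.

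\begin{cor}\label{sym}
If $a_1,a_2,a_1+a_2\notin\Z$, then for every $N$ there is a bijection
\[
\M_N(t;a_1,a_2)\longrightarrow\M_N(it;a_2,a_1)
\]
which commutes with all automorphisms of $\C$ over $\mathbb Q(i,t,a_1,a_2)$.
\end{cor}

Indeed, the map $(f_0,f_1,f_2)\mapsto(if_0,if_2,if_1)$ identifies the two surfaces and preserves $E_0$ and $B$, and the curve $C_V$ is characterised algebraically.

For $t=0$ the change of parameters is
\[
\nu\mapsto\tfrac12(\nu+6l+3),\qquad l\mapsto\tfrac14(\nu-2l-3).
\]
Up to the evident symmetries $l\mapsto-1-l$ and $\nu\mapsto-\nu$, it is the one in a spectral equivalence found for $N=0$ by Dorey, Dunning and Tateo \cite{DDT}.

\medskip
{\bf Example.} For $t=0$ and $N=1$ the linear system is the pencil of cubics
\[
f_0f_1f_2+a_1f_2-a_2f_1=\mathrm{const}.
\]
Their singular points are $f_1=q$, $f_2=(a_1-q^2)/2q$, where
\[
3q^4-\nu q^2-a_1^2=0 .
\]
This is precisely the locus equation for $\tau=z-q$. For $\nu=1$, $l=0$ its roots are $q^2=\frac12$ and $q^2=-\frac16$. It was found in \cite{GV} that the former give Darboux transforms of $x^6-7x^2$, while the latter give potentials without quasi-rational eigenfunctions. In the pencil the former lie on the reducible member $f_2(f_0f_1+\frac12)=0$, and the latter are the nodes of two irreducible cubics.

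\section{Equilibria of the Calogero--Moser problem}

Let $V_0$ be the potential (\ref{pot}) with $\tau=1$. When $\tau$ has simple zeros, the locus conditions say that the $2N$ non-zero poles of $V$ form a critical point of
\[
\mathcal H=\sum_iV_0(x_i)+\sum_{i<j}\frac2{(x_i-x_j)^2}.
\]
In this section primes denote derivatives in $x$. If $L\psi=\lambda\psi$ and $L\chi=\mu\chi$, then $\varphi=\psi\chi$ and $\Omega=\psi\chi'-\psi'\chi$ satisfy the classical identities
\begin{equation}\label{prod}
\varphi'''=(4V-2\lambda-2\mu)\varphi'+2V'\varphi-(\lambda-\mu)\Omega,\qquad \Omega'=(\lambda-\mu)\varphi .
\end{equation}

\begin{prop}
Let $V$ be as in the first part of Theorem \ref{B}, and let $\tau$ have simple zeros. If $\lambda\ne\mu$ give the same point of $C_V$, then $\frac12(\lambda-\mu)^2$ is an eigenvalue of the Hessian of $\mathcal H$.
\end{prop}

Indeed, there are bases $\psi_a$ and $\chi_a$ of the two eigenspaces with $T\psi_a=T\chi_a$. The function $\varphi=\psi_1\chi_2-\psi_2\chi_1$ is then rational, and so is the corresponding $\Omega$. It is non-zero, because $\psi_1/\psi_2$ and $\chi_1/\chi_2$ have different Schwarzians. The identification of the eigenspaces respects the formal solutions at $0$ and $\infty$, so $\varphi$ vanishes at both points. By (\ref{prod}) it has no residues. Thus $\varphi=\sum c_i(x-x_i)^{-2}$. The residue of the first identity in (\ref{prod}) at $x_i$ is
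\[
(\lambda-\mu)^2c_i=2V_0''(x_i)c_i+24\sum_{j\ne i}\frac{c_i-c_j}{(x_i-x_j)^4},
\]
which is the assertion. For quadratic growth the frequencies are given by hook lengths instead; see \cite{FV}.

We next construct equilibria in closed form. Let $He_k$ be the Hermite polynomials for the weight $e^{-x^2/2}$. The {\it generalised Okamoto polynomials} \cite{NY} are
\[
O_{m,n}=W(He_1,He_4,\dots,He_{3m-2},\,He_2,He_5,\dots,He_{3n-1}),
\]
of degree $m^2-mn+n^2+n$. They are known to solve the locus equations with quadratic growth. The cubic folding of the fourth Painlev\'e equation \cite{TOS} suggests that they should solve the sextic ones too, and they do.

\begin{prop}\label{oka}
Let $c^4=-3$. For all $m,n\ge0$ the potential
\[
V_{m,n}=x^6-\frac1{4x^2}-2D^2\log O_{m,n}(cx^2)
\]
has trivial monodromy at all $x\ne0$. Polynomials of different degrees give different Darboux classes. If the degree is $2$ modulo $4$, the class contains no potential with $N=0$.
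\end{prop}

We begin with the monodromy-free potential $\hat V=x^2/4+u$, where $u=-2D^2\log O_{m,n}(x)$. Three further Darboux steps, with the indices $0$, $3m+1$ and $3n+2$, turn it into $\hat V+3$, because $He_k'=kHe_{k-1}$. This is a periodic dressing chain \cite{VS}. So a third order operator maps the eigenfunctions $\psi_a$ with eigenvalue $\lambda$ to eigenfunctions $\chi_a$ with eigenvalue $\mu=\lambda-3$. Up to a factor,
\[
\psi_1\chi_2-\psi_2\chi_1=\tfrac12(\lambda+\mu)+g(x)
\]
with $g$ rational and independent of $\lambda$. Differentiating (\ref{prod}) and separating the powers of $\lambda+\mu$ gives
\[
4g''=2\hat V''-9,\qquad (g'''-4\hat Vg'-2\hat V'g)'=-9g .
\]
The first equation gives $g=u/2-x^2$ up to a linear function, which vanishes by the second equation at infinity. At a zero $\zeta_i$ of $O_{m,n}$, the terms of order $-6$ in the second equation show that the zero is simple. The terms of order $-4$ give the first of the relations
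\[
\sum_{j\ne i}\frac1{(\zeta_i-\zeta_j)^2}=\frac{\zeta_i^2}4,\qquad \sum_{j\ne i}\frac1{(\zeta_i-\zeta_j)^3}=\frac{\zeta_i}8 ,
\]
and the second is the locus condition for $\hat V$.

Now put $z_j=x_j^2=\zeta_j/c$. In the coefficient $v_1$ of $V_{m,n}$ at $x_i\ne0$, the contributions of $-1/4x^2$ and of the pole $-x_i$ cancel. What remains is
\[
\frac{v_1}{x_i}=6z_i^2-8\sum_{j\ne i}\Big(\frac{4z_i}{(z_i-z_j)^3}-\frac3{(z_i-z_j)^2}\Big)=(6+2c^4)z_i^2=0 .
\]

To separate the classes, consider $I=4N+a_1^2+\nu^2/12$ for $t=0$. Here $4N+a_1^2-\frac14$ is the coefficient of $x^{-2}$ in $V$ at infinity. A quasi-rational eigenfunction has $\psi'/\psi=\epsilon x^3+r/x+\dots$ with $\epsilon=\pm1$ and $2r+3+\epsilon\nu=0$. The Darboux transformation adds $2r$ to that coefficient and $6\epsilon$ to $\nu$, so it preserves $I$.

The potential $V_{m,n}$ has integer $a_1,a_2$, as does its whole class, and $I=4\deg O_{m,n}$. For $N=0$ we have $I=\frac43(a_1^2+a_1a_2+a_2^2)$. This quadratic form is never $2$ modulo $4$ at integer points, which completes the proof.

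\section{Concluding remarks}

The analogy drawn in \cite{GV} between the sextic and elliptic problems turns out to be exact: both are cases of Theorem \ref{main}. A monodromy-free sextic operator has an algebraic curve parametrised by its spectral parameter, and the curve determines the operator up to Darboux transformations. This is a precise sense in which the sextic locus is integrable.

Several questions remain. We have not enumerated the curves. The classes $E_0+NB$ are those counted on rational elliptic surfaces by Bryan and Leung \cite{BL}, and it would be interesting to compare the two settings. We have also not decided the conjecture of \cite{GV} that the Wronskians of quasi-polynomial eigenfunctions have simple zeros. The family of Proposition \ref{oka} has half-integer $l$, and we know no similar family with integer $l$.

Finally, we expect the non-rational members of $|E_0+NB|$ to be the spectral curves of the moving solutions of the Calogero--Moser system in the sextic field. This would agree with the Fourier--Mukai dualities for non-commutative rational surfaces studied by Rains \cite{Ra}.

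\begin{thebibliography}{99}
\bibitem{BL} J.~Bryan, N.C.~Leung, {\it The enumerative geometry of K3 surfaces and modular forms.} J. Amer. Math. Soc. {\bf 13} (2000).
\bibitem{DIL} J.~Derezi\'nski, A.~Ishkhanyan, A.~Latosi\'nski, {\it From Heun class equations to Painlev\'e equations.} arXiv:2007.05698.
\bibitem{DDT} P.~Dorey, C.~Dunning, R.~Tateo, {\it Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics.} J. Phys. A {\bf 34} (2001).
\bibitem{DG} J.J.~Duistermaat, F.A.~Gr\"unbaum, {\it Differential equations in the spectral parameter.} Comm. Math. Phys. {\bf 103} (1986).
\bibitem{FV} G.~Felder, A.P.~Veselov, {\it Harmonic locus and Calogero--Moser spaces.} arXiv:2404.18471.
\bibitem{GV} J.~Gibbons, A.P.~Veselov, {\it On the rational monodromy-free potentials with sextic growth.} arXiv:0807.3501.
\bibitem{GM} A.~Grigorev, E.~Mukhin, {\it Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions.} arXiv:2605.30164.
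\bibitem{IIS} M.~Inaba, K.~Iwasaki, M.-H.~Saito, {\it Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, I.} Publ. RIMS {\bf 42} (2006).
\bibitem{Ke} K.S.~Kedlaya, {\it $p$-adic Differential Equations.} Cambridge University Press, 2010.
\bibitem{MR} D.~Masoero, P.~Roffelsen, {\it Poles of Painlev\'e IV rationals and their distribution.} arXiv:1707.05222.
\bibitem{Mu} D.~Mumford, {\it An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations.} Proc. Int. Symp. on Algebraic Geometry, Kyoto, 1977.
\bibitem{NY} M.~Noumi, Y.~Yamada, {\it Symmetries in the fourth Painlev\'e equation and Okamoto polynomials.} Nagoya Math. J. {\bf 153} (1999).
\bibitem{Ob} A.A.~Oblomkov, {\it Monodromy-free Schr\"odinger operators with quadratically increasing potentials.} Theor. Math. Phys. {\bf 121} (1999).
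\bibitem{Ok} K.~Okamoto, {\it Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P.~Painlev\'e.} Japan. J. Math. {\bf 5} (1979).
\bibitem{PS} M.~van der Put, M.-H.~Saito, {\it Moduli spaces for linear differential equations and the Painlev\'e equations.} arXiv:0902.1702.
\bibitem{Ra} E.M.~Rains, {\it The birational geometry of noncommutative surfaces.} arXiv:1907.11301.
\bibitem{Sa} H.~Sakai, {\it Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations.} Comm. Math. Phys. {\bf 220} (2001).
\bibitem{Tr} A.~Treibich, {\it Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth.} arXiv:2501.16483.
\bibitem{TV} A.~Treibich, J.-L.~Verdier, {\it Solitons elliptiques.} The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem{TOS} T.~Tsuda, K.~Okamoto, H.~Sakai, {\it Folding transformations of the Painlev\'e equations.} Math. Ann. {\bf 331} (2005).
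\bibitem{VS} A.P.~Veselov, A.B.~Shabat, {\it Dressing chains and the spectral theory of the Schr\"odinger operator.} Funct. Anal. Appl. {\bf 27} (1993).
\end{thebibliography}
\end{document}
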